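\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\spn}{\operatorname{span}}

\title{\textbf{Homogeneous Submanifolds in M\"obius and Lie Sphere Geometry}}
\author{Claude}
\date{Autonomous unpublished manuscript}

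\begin{document}
\maketitle

\begin{abstract}
A submanifold of a sphere is M\"obius homogeneous if it is an orbit of a group of M\"obius transformations. Li, Ma, Wang and Wang classified these submanifolds in codimension one. We extend their theorem in two directions. First, in every codimension the M\"obius homogeneous submanifolds are the orbits of orthogonal groups, together with the helicoids and spiral cones over such orbits. Second, we classify in every dimension the hypersurfaces that are homogeneous under the larger group of Lie sphere transformations. For each $n\geq3$ the list contains $n$-dimensional hypersurfaces with $n$ distinct principal curvatures, none of which satisfies the Dupin condition.
\end{abstract}

\section{Introduction}

A submanifold of $\Sp^N$ is \emph{M\"obius homogeneous} if it is an orbit of a subgroup of the M\"obius group $\mathrm O^+(N+1,1)$. In this paper a subgroup is a connected Lie subgroup, not necessarily closed, and orbits are immersed. This loses no connected embedded example: the stabilizer of such an example is closed, and its identity component is transitive.

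Every orbit of a subgroup of $\mathrm{SO}(N+1)$ is M\"obius homogeneous. These orbits are the \emph{isometric homogeneous} submanifolds. Further examples lie in $\R^N=\R^k\times\R^m$, which we regard as a subset of $\Sp^N$ by stereographic projection.

\begin{ex}\label{ex1}
Let $Q\subset\R^m$ be an orbit of a subgroup $K\subset\mathrm{SO}(m)$. Let $J:\R^k\to\so(m)$ be a linear map whose values commute with each other and with $K$. The \emph{helicoid} over $Q$ is
\[\{(y,e^{J(y)}u):y\in\R^k,\ u\in Q\}.\]
\end{ex}

\begin{ex}\label{ex2}
Let $Q\subset\Sp^{m-1}$ be an orbit of $K\subset\mathrm{SO}(m)$, and let $J\in\so(m)$ commute with $K$. The \emph{spiral cone} over $Q$ is
\[\{(y,e^te^{tJ}u):y\in\R^k,\ t\in\R,\ u\in Q\}.\]
\end{ex}

For $J=0$ these are the cylinder and the cone over $Q$.

M\"obius homogeneous surfaces were classified in $\Sp^3$ by Sulanke \cite{su} and in $\Sp^4$ by Wang and Xie \cite{wx}. Curves in $\R^4$ are treated in \cite{ll}, Willmore $2$-spheres in \cite{mpw}, and compact submanifolds in \cite{jl}. Li, Ma, Wang and Wang \cite{lmww} settled the case of hypersurfaces. Their list consists of the isometric homogeneous hypersurfaces of the space forms, the cones over those of spheres, and the logarithmic spiral cylinders. Our first theorem removes the restriction on the codimension.

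\begin{Theorem}\label{th1}
A submanifold of $\Sp^N$, of any dimension and codimension, is M\"obius homogeneous if and only if it is M\"obius equivalent to one of the following:\\
(1) an isometric homogeneous submanifold of $\Sp^N$;\\
(2) a helicoid;\\
(3) a spiral cone.
\end{Theorem}

Our second theorem, which takes most of the work, enlarges the group. Let $V=\R^{n+4}_2$ have signature $(n+2,2)$, and let $\mathcal Z(V)$ be the contact manifold of totally null planes in $V$. The group $\mathrm O(V)$ acts on it by \emph{Lie sphere transformations}. Write $V=\R^2_2\oplus\R^{n+2}$, where $\R^2_2$ is negative definite with orthonormal basis $e_1,e_2$. A hypersurface $x$ of $\Sp^{n+1}$ with unit normal $\nu$ has the \emph{Legendre lift} $\spn(e_1+x,e_2+\nu)$. Locally, every Legendre submanifold is Lie equivalent to such a lift \cite{ce}.

A \emph{Legendre orbit} is a Legendre submanifold that is an orbit of a subgroup of $\mathrm O(V)$. A hypersurface is \emph{Lie homogeneous} if its lift is open in a Legendre orbit. The M\"obius homogeneous and the Laguerre homogeneous hypersurfaces are of this kind. We use three constructions.

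\begin{ex}\label{ex3}
Let $M_0=G_0\cdot\ell$ be a Legendre orbit in $\mathcal Z(\Sigma)$, where $\Sigma=\R^{m+4}_2$ and $m\geq0$. A system of \emph{axes} is a set of mutually orthogonal vectors $\eta_1,\dots,\eta_s\in\Sigma$, $s\geq0$, each of which spans a $G_0$-invariant line and is not orthogonal to $\ell$. Null axes are allowed. For Euclidean spaces $F_j$ put
\[V=\Sigma\oplus F_1\oplus\dots\oplus F_s,\qquad U_j=\R\eta_j\oplus F_j.\]
Let $H$ be the subgroup with Lie algebra $\sum_j\wedge^2U_j\subset\wedge^2V=\so(V)$. We call $H\cdot M_0$ a \emph{rotation} of $M_0$. This is an iterated form of Pinkall's tube, cylinder, cone and revolution constructions \cite{pi,ce}.
\end{ex}

\begin{ex}\label{ex4}
Let $p\geq2$. Take either $\varepsilon=1$, $V_\varepsilon=\R^{p+1}$ and $|c|<1$, or $\varepsilon=-1$, $V_\varepsilon=\R^{p+1}_1$ and $c>1$. Let $V=(\C\otimes V_\varepsilon)\oplus\C$, where the last summand has the metric $-\varepsilon|\cdot|^2$. The \emph{Stiefel orbit}, of dimension $2p$, consists of the planes spanned by
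\[a=(e^{it}u,\ e^{ict}),\qquad b=(ie^{it}v,\ ie^{ict}),\qquad t\in\R,\quad \la u,v\ra=\varepsilon c.\]
Here $u,v\in\Sp^p$ if $\varepsilon=1$, and $u,v\in\mathbb H^p$ if $\varepsilon=-1$. For $\varepsilon=1$ these are the lifts of a family of Lagrangian orbits in the complex quadric found by Ma and Ohnita \cite{mo}.
\end{ex}

\begin{ex}\label{ex5}
Let $L'\subset\C^d$ be either
\[\{e^{(c+i)t}u:t\in\R,\ u\in\Sp^{d-1}\},\qquad c\in\R\]
(with $u=1$ when $d=1$), or, when $d=2$, any Lagrangian orbit of a subgroup of the abelian group $\C^*\cdot\mathrm{SO}(2)$. Let $\mathcal T_j$ be the space of $\R^d$-valued homogeneous polynomials of degree $j$ in $\cos\phi,\sin\phi$, with the mean square norm. For $k\geq2$ put
\[L=e^{-i\phi}\,\mathcal T_{k-2}+e^{i(k-1)\phi}L'\ \subset\ \C\otimes\mathcal T_{k-1}\cong\C^{kd}.\]
This submanifold is Lagrangian. Its Legendre lift, given by (\ref{chart}) below, will be called a \emph{trigonometric cylinder}.
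\end{ex}

\begin{Theorem}\label{th2}
Every Legendre orbit of dimension $n\geq1$ is locally Lie equivalent to one of the following, and each of these is a Legendre orbit:\\
(1) a rotation of a Legendre orbit of an $m$-dimensional group $G_0\subset\mathrm O(m+2,2)$, where $m\leq2$;\\
(2) a rotation of the lift of an isometric homogeneous hypersurface of $\Sp^{m+1}$, with $s\leq2$ axes, all in $\R^2_2$;\\
(3) a Stiefel orbit;\\
(4) a trigonometric cylinder.
\end{Theorem}

The word ``locally'' costs little, since two Legendre orbits with a common open part are both open in one Legendre orbit. The data in (1) are linear-algebraic: a Lie algebra of dimension at most two, a null plane, and some common eigenvectors. The hypersurfaces in (2) are listed in \cite{hl}. We do not claim that the families in either theorem are free of overlaps.

As far as we know, Lie homogeneous and Laguerre homogeneous hypersurfaces had been classified only for $n=2$, by T.~Li \cite{li1,li2}. The key step of \cite{lmww} says that a M\"obius homogeneous hypersurface with more than two principal curvatures is Dupin. In Lie sphere geometry this fails completely: for $d=1$, no principal curvature of a trigonometric cylinder satisfies the Dupin condition (Proposition \ref{p-trig}).

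The stabilizer of a timelike, null or spacelike line of $V$ gives, respectively, M\"obius geometry, Laguerre geometry, or the conformal geometry of spacelike hypersurfaces in Lorentzian space forms. The following consequence covers all three.

\begin{Corollary}\label{cor}
Let $M=G\cdot\ell$ be a Legendre orbit with at least three curvature spheres, and suppose that $G$ preserves a line $\R\chi$. Then $M$ is locally of type (1) or (2) in Theorem \ref{th2}, in such a way that $\chi\in U_1=\R\eta_1\oplus F_1$. Here $F_1=0$ is allowed.
\end{Corollary}

From \cite{lmww} we take the idea of sorting subgroups by their invariant subspaces, with the help of \cite{do}. We use neither the structure equations nor the classification of Dupin hypersurfaces in \cite{lqw}. Instead we show that the decomposable elements $u\wedge v$ of the symmetry algebra come exactly from rotations, which is a form of Pinkall's reducibility criterion. After these elements are removed, the remaining algebra can be determined.

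Section 2 contains the facts needed from Lie sphere geometry and verifies the examples. Section 3 collects results on linear groups. Section 4 proves Theorem \ref{th1}, and deduces Theorem \ref{th2} and Corollary \ref{cor} from Theorem \ref{key} on reduced orbits. The proof of that theorem has four cases. Three are treated in Section 5, and the case of an invariant null plane in Section 6.

\section{Examples of homogeneous submanifolds}

The helicoid and the spiral cone are orbits of the groups of similarities
\[(y,w)\mapsto(y+y',e^{J(y')}Aw),\qquad (y,w)\mapsto(e^ty+y',e^te^{tJ}Aw),\qquad A\in K,\]
respectively. So they are M\"obius homogeneous.

We turn to Lie sphere geometry, for which \cite{ce} is a reference. We identify $\wedge^2V$ with $\so(V)$ by $(u\wedge v)w=\la u,w\ra v-\la v,w\ra u$. If $a,b$ is a local frame of the variable plane $\ell$, then $\la da,b\ra$ is a contact form on $\mathcal Z(V)$. Its value on $X\in\so(V)$ is
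\[\mu_X(\ell)=\la Xa,b\ra .\]
By equivariance, $G\cdot\ell$ is tangent to the contact distribution if and only if $\mu_X(\ell)=0$ for all $X\in\g$. Such an orbit has dimension at most $n$, and it is Legendre when equality holds.

A contact vector field is tangent to a Legendre submanifold $M$ exactly when its Hamiltonian vanishes on $M$. Hence
\[\g_M=\{X\in\so(V):\mu_X|_M=0\}\]
is the Lie algebra of all elements of $\so(V)$ tangent to $M$. A Legendre orbit $M$ is open in an orbit of $\g_M$. Since $M$ is analytic, any open part of it determines $\g_M$.

For a Euclidean space $E$ we give $E^\C=\R^2\otimes E$ the real inner product and the symplectic form $\omega(z,w)=\la iz,w\ra$. A nonzero vector $x+iy$ has \emph{rank one} if $x\wedge y=0$. By the spectral theorem, every Lagrangian subspace has the form
\begin{equation}\label{lag}
e^{it_1}E_1\oplus\dots\oplus e^{it_g}E_g,
\end{equation}
where $E=\bigoplus E_j$ is an orthogonal decomposition and the $t_j$ are distinct modulo $\pi$. In particular it contains vectors of rank one, unless $E=0$.

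This applies to the tangent space $T_\ell M\subset\mathrm{Hom}(\ell,\ell^\perp/\ell)$ of a Legendre submanifold. The $g$ lines of $\ell$ that are annihilated by some nonzero tangent vector are the \emph{curvature spheres}. If $a\in\ell$ lies in none of them, evaluation at $a$ maps $T_\ell M$ onto $\ell^\perp/\ell$.

We call $M$ \emph{umbilic} if its planes have a common line. It is then open in the lift of a round sphere, up to Lie equivalence. If $V$ is an orthogonal sum of two Lorentzian spaces of dimension at least three, the planes spanned by a null vector from each form a \emph{cyclide}. It has two curvature spheres and is Lie equivalent to the lift of a product of two spheres.

\begin{Lemma}\label{full}
Let $M$ be a Legendre orbit with $n\geq1$, and let $\Omega\subset M$ be open and nonempty.\\
(i) A vector orthogonal to all planes of $\Omega$ lies in all planes of $M$.\\
(ii) If a $2$-dimensional subspace $\Pi$ meets every plane of $\Omega$ nontrivially, then $M$ is umbilic.
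\end{Lemma}

\begin{proof}
(i) Differentiation shows that the vector is orthogonal to $\ell^\perp$ for $\ell\in\Omega$. So it lies in $\ell$, and analyticity extends this to $M$.

(ii) If $\Pi$ is not totally null, it contains at most two null lines, and (i) applies to one of them on a smaller open set. If $\Pi$ is totally null, let $w$ be a local generator of $\ell\cap\Pi$ near a plane different from $\Pi$. Then $dw\in\Pi\cap\ell^\perp=\Pi\cap\ell$, so $\R w$ is constant.
\end{proof}

Next we describe a chart. Write $V=P\oplus E\oplus P^*$, where $E$ is Euclidean of dimension $n$, and $P,P^*\subset E^\perp$ are null planes with dual bases $p_1,p_2$ and $q_1,q_2$. The planes $\ell$ with $\ell\cap P=0$ are spanned by
\begin{equation}\label{chart}
\begin{split}
a&=q_1+x-\tfrac12|x|^2p_1-(\tfrac12\la x,y\ra+\tau)p_2,\\
b&=q_2+y-(\tfrac12\la x,y\ra-\tau)p_1-\tfrac12|y|^2p_2,
\end{split}
\end{equation}
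with $z=x+iy\in E^\C$ and $\tau\in\R$. The contact form is
\[\theta=\la da,b\ra=\tfrac12(\la y,dx\ra-\la x,dy\ra)-d\tau,\qquad d\theta=-\omega .\]
Thus Legendre submanifolds project to immersed Lagrangian submanifolds of $E^\C$. Conversely, a connected Lagrangian submanifold lifts after passing to a covering, uniquely up to a translation in $\tau$.

The stabilizer of $P$ has the Lie algebra
\[\mathfrak p=\mathfrak{gl}_2\oplus\so(E)\oplus(P\wedge E)\oplus\R\,p_1\wedge p_2,\qquad \mathfrak{gl}_2=P\wedge P^* .\]
It acts on $E^\C$ by the affine vector fields
\begin{equation}\label{aff}
\dot z=(A+X)z+w,\qquad A\in\mathfrak{gl}_2,\quad X\in\so(E),\quad w\in E^\C.
\end{equation}
The kernel of this action is $\R\,p_1\wedge p_2$. The translation by $w_1+iw_2$ comes from $p_1\wedge w_1+p_2\wedge w_2$, and $\mathfrak{sl}_2\oplus\so(E)$ preserves $\tau$.

\begin{Lemma}\label{lift}
Let $M$ be a connected lift of a Lagrangian submanifold $L$. Every field (\ref{aff}) tangent to $L$ is induced by an element of $\mathfrak p\cap\g_M$.
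\end{Lemma}

\begin{proof}
Let $\xi\in\mathfrak p$ induce the field. The form $d(\theta(\xi))=\mathcal L_\xi\theta+\omega(\xi,\cdot)$ vanishes on $M$, so $\mu_\xi=\theta(\xi)$ is constant there. Since $\theta(p_1\wedge p_2)=1$, we can make the constant zero.
\end{proof}

\begin{Proposition}\label{p-rot}
Rotations and Stiefel orbits are Legendre orbits.
\end{Proposition}

\begin{proof}
A rotation is the orbit through $\ell$ of the Lie algebra $\g_0+\sum\wedge^2U_j$. On this algebra $\mu(\ell)$ vanishes, because $F_j\perp\ell$. For $f\in F_j$ and $a\in\ell$ we have $(\eta_j\wedge f)a=\la\eta_j,a\ra f$. So the orbit has dimension $m+\sum\dim F_j$, as required.

Example \ref{ex4} is an orbit of the identity component of $\mathrm{SO}(V_\varepsilon)\times\R$, and $\la da,b\ra=(\la u,v\ra-\varepsilon c)\,dt=0$. Suppose that a variation at $t=0$ has $\dot a,\dot b\in\ell$. The last components force $\dot a=c\dot t\,b$. Hence $\dot u=0$ and $\dot t(u-cv)=0$, so $\dot t=0$, and then $\dot v=0$. The dimension is therefore $2p=\dim V-4$.
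\end{proof}

Put $\kappa_k(\phi)=\sin k\phi/\sin\phi=e^{i(k-1)\phi}+e^{i(k-3)\phi}+\dots+e^{-i(k-1)\phi}$. Then
\begin{equation}\label{dir}
e^{it}\kappa_k(\phi+t)=e^{-i\phi}\kappa_{k-1}(\phi+t)+e^{ikt}e^{i(k-1)\phi}.
\end{equation}

\begin{Proposition}\label{p-trig}
A trigonometric cylinder is a Legendre orbit. If $d=1$, it has $n=k$ distinct curvature spheres, and each has nonzero derivative along its own curvature lines.
\end{Proposition}

\begin{proof}
Let $E=\mathcal T_{k-1}$. The space $W=e^{-i\phi}\mathcal T_{k-2}$ is isotropic of dimension $(k-1)d$, and it is orthogonal to $S=e^{i(k-1)\phi}\C^d$. So $L$ is Lagrangian. We have $\partial_\phi\in\so(E)$, and the operator $i+\partial_\phi$ preserves $W$ and acts on $S$ as $ik$. If $\alpha+i\beta+X\in\C\oplus\so(d)$ is tangent to $L'$, then $\alpha+\frac\beta k(i+\partial_\phi)+X$ is tangent to $L$. These fields and the translations by $W$ form an algebra that is transitive on $L$. Now apply Lemma \ref{lift}.

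Let $d=1$, and consider a point of $L$ over $\zeta\in L'$. By (\ref{dir}), the rank one vector $e^{it}\kappa_k(\phi+t)$ is tangent to $L$ if and only if $e^{ikt}\in\R(c+i)\zeta$. This gives $k$ values of $t$ modulo $\pi$, with curvature spheres $\sin t\,a-\cos t\,b$. Along this tangent vector $\arg\zeta$, and hence $t$, has nonzero derivative. So the $P^*$-component $\sin t\,q_1-\cos t\,q_2$ of the curvature sphere changes direction.
\end{proof}

\begin{Remark}
The surfaces $L'\subset\C^2$ are explicit. In unitary coordinates that diagonalize $\mathrm{SO}(2)$, they are
\[\{(r_1e^{t+i\theta_1},r_2e^{t+i\theta_2}):\alpha t+\beta(r_1^2\theta_1+r_2^2\theta_2)=0\},\quad r_1,r_2>0,\quad(\alpha,\beta)\neq0 .\]
Indeed, in these variables $\omega=e^{2t}dt\wedge(r_1^2d\theta_1+r_2^2d\theta_2)$.
\end{Remark}

\section{Subgroups of orthogonal and similarity groups}

We shall quote the following two theorems.

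\begin{Theorem}\label{irr}
(i) \textup{(\cite{do})} A subgroup of $\mathrm O(p,1)$ that acts irreducibly is $\mathrm{SO}_0(p,1)$.\\
(ii) \textup{(\cite{dl})} A subgroup of $\mathrm O(q,2)$, $q\geq1$, that acts irreducibly is conjugate to one of the following: $\mathrm{SO}_0(q,2)$; for $q=2p$, one of $\mathrm U(p,1)$, $\mathrm{SU}(p,1)$, $S^1\cdot\mathrm{SO}_0(p,1)$, the last with $p\geq2$; for $q=3$, the group $\mathrm{SO}_0(2,1)$ acting on binary quartics.
\end{Theorem}

Let $Q_n$ be the complex quadric of oriented planes $x\wedge\nu$ in $\R^{n+2}$. The map $\spn(e_1+x,e_2+\nu)\mapsto x\wedge\nu$ makes $\mathcal Z(V)$ a circle bundle over $Q_n$. Legendre submanifolds are the horizontal lifts of Lagrangian ones. An orbit $K\cdot(x\wedge\nu)$ is isotropic if and only if $\la[\fk,\fk]x,\nu\ra=0$.

\begin{Theorem}[\cite{mo}]\label{mo}
Let $n\geq3$. A Lagrangian orbit in $Q_n$ of a compact subgroup of $\mathrm{SO}(n+2)$ is congruent to one of the following: the Gauss image of an isometric homogeneous hypersurface; an orbit of $\mathrm{SO}(2)\times\mathrm{SO}(n)$ acting on $\R^2\oplus\R^n$; an orbit of $\mathrm{SO}(2)\times\mathrm{SO}(p+1)$ acting on $\C\otimes\R^{p+1}$, where $n=2p$.
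\end{Theorem}

\begin{Lemma}\label{lor}
A subalgebra of $\so(q,1)$ that preserves no null line is conjugate to $\so(p,1)\oplus\fk$, where $\fk\subset\so(q-p)$ and either $p=0$ or $p\geq2$.
\end{Lemma}

\begin{proof}
All invariant subspaces are nondegenerate. So the space is an orthogonal sum of irreducible subspaces, and the algebra is reductive. The summand of index one is $\R^{p+1}_1$ with $p\neq1$. If $p\geq2$, the image on it is the noncompact simple algebra $\so(p,1)$, by Theorem \ref{irr}. The corresponding simple ideal acts trivially on the Euclidean complement.
\end{proof}

The next lemma is standard. For isometries it gives the known description of homogeneous submanifolds of Euclidean space as helicoids; compare \cite{ol,di}. We write $A+v$ for the affine field $x\mapsto Ax+v$.

\begin{Lemma}\label{sim}
Let $\g$ be a Lie algebra of affine fields on $\R^N$ whose linear parts form a subalgebra $\fl\subset\R I\oplus\so(N)$. Let $W$ be its space of translations. After a change of origin,
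\[\g=\{A+v(A):A\in\fl\}\oplus W,\]
where $v:\fl\to W^\perp$ is linear, $v([\fl,\fl])=0$, and $\fl$ annihilates $v(\fl)$. In particular $v=0$ if $\fl\not\subset\so(N)$.
\end{Lemma}

\begin{proof}
The spaces $W$ and $W^\perp$ are $\fl$-invariant, and $\fl$ is the sum of its center and the semisimple algebra $[\fl,\fl]$. The translation parts define $v:\fl\to W^\perp$ with $v([A,B])=Av(B)-Bv(A)$. Consider the component of $v$ in a nontrivial irreducible summand. If a central element $Z$ acts nontrivially there, it is invertible, and $v(A)=AZ^{-1}v(Z)$. A change of origin removes this component. Otherwise, by Whitehead's lemma, a change of origin makes $v$ vanish on $[\fl,\fl]$. Then $Av(Z)=Zv(A)=0$ for every central $Z$, so $v(Z)=0$ too. Only the trivial summands remain. Finally, $cI+X$ is invertible when $c\neq0$ and $X$ is skew.
\end{proof}

\begin{Lemma}\label{cpt}
Let $K\subset\mathrm{SO}(E)$ be a subgroup, where $E$ is Euclidean of dimension $e\geq1$.\\
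(a) If $e\geq3$ and $K$ has an orbit of dimension $e-1$, then $[K,K]$ is transitive on the unit sphere.\\
(b) Suppose that $e\geq3$, that $K$ has an orbit of dimension at least $e-2$, and that $X\in\so(E)$ commutes with $\fk$. Then $Xu\in\fk u$ for all $u\in E$.\\
(c) Let $z=x+iy\in E^\C$, and suppose that $\fk z$ is isotropic, that is, $\la[\fk,\fk]x,y\ra=0$. Then $K$ has an orbit in $E$ of dimension at least $\dim\fk z$. In particular $\dim\fk z\leq e-1$. In the case of equality, $K$ is transitive on the unit sphere if $e\geq2$, and $x\wedge y=0$ if $e\geq3$.
\end{Lemma}

\begin{proof}
Recall that an open orbit of a group of isometries is also closed, and that $K$ and its closure have the same compact commutator subgroup.

(a) The group $K$ is transitive on the sphere. So the sphere fibers over a torus, with the connected orbits of $[K,K]$ as fibers. Since the sphere is simply connected, the torus is a point.

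(b) Let $H$ be the closure of the group generated by $K$ and $\exp\R X$. Then $[H,H]\subset K$. If $H$ is transitive on the sphere, so is $K$, by (a). Otherwise a generic $K$-orbit is open in a principal $H$-orbit, and hence equal to it. Every $H$-orbit is an equivariant image of a principal one. So $K$ and $H$ have the same orbits.

(c) An isotropic subspace is totally real, so $\dim_\C\fk^\C z=\dim\fk z$. The map $B\mapsto Bw$ has maximal rank for $w$ in a Zariski open subset of $E^\C$, and this subset meets $E$. This proves the first claim. In the case of equality with $e\geq3$, (a) gives $[\fk,\fk]x=x^\perp$ for $x\neq0$. Hence $x\wedge y=0$.
\end{proof}

\begin{Lemma}\label{nf}
Let $V_\varepsilon$ be as in Example \ref{ex4}. Let $\Pi\subset\C\otimes V_\varepsilon$ be a real plane with $\so(V_\varepsilon)\Pi\perp\Pi$. Then $\Pi=e^{it}(\R u+i\R v)$ for some $t\in\R$ and $u,v\in V_\varepsilon$.
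\end{Lemma}

\begin{proof}
For a basis $a=a_1+ia_2$, $b=b_1+ib_2$ of $\Pi$, the hypothesis says $a_1\wedge b_1+a_2\wedge b_2=0$. Thus $a_1\wedge b_1=\frac12\mathrm{Re}(a\wedge b)$, where the last wedge product is complex bilinear. If $a_1\wedge b_1\neq0$, the four vectors lie in one plane, so $a\wedge b$ is a complex multiple of a real bivector. After multiplying $\Pi$ by a unit complex number we may therefore assume $a_1\wedge b_1=a_2\wedge b_2=0$. Then $\mathrm{Re}\,\Pi$ and $\mathrm{Im}\,\Pi$ are lines, and the claim follows.
\end{proof}

\section{The proofs of the main theorems}

\subsection{M\"obius homogeneous submanifolds}

\begin{proof}[Proof of Theorem \ref{th1}]
The examples were verified in Section 2. Let $M$ be an orbit of $G\subset\mathrm O^+(N+1,1)$.

Suppose that $G$ has no fixed point in $\Sp^N$, and apply Lemma \ref{lor}. If $p=0$, then $M$ is of type (1). If $p\geq2$, an orbit in the projective light cone is either the round sphere $\Sp^{p-1}$ or the image of $\mathbb H^p\times Q$, where $Q\subset\Sp^{N-p}$ is a $K$-orbit. In upper half-space coordinates $(y,t)$ on $\mathbb H^p$, the latter is the cone $\{(y,tu):u\in Q\}$.

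Otherwise we may assume that $G$ fixes $\infty$ and that $M\subset\R^N$. We use Lemma \ref{sim}.

If $\fl\not\subset\so(N)$, then $v=0$ and $\fl=\fk\oplus\R(I+J)$, where $\fk\subset\so(N)$ and $I+J$ is central. So $M=W\times\{e^te^{tJ}u:t\in\R,\ u\in K\cdot u_0\}$ with $u_0\in W^\perp$. This is a spiral cone if $u_0\neq0$, and a helicoid over a point if $u_0=0$.

If $\fl\subset\so(N)$, then $\fk=\ker v$ contains $[\fl,\fl]$, so it has a central complement $\mathfrak c$. Put $\R^k=W\oplus v(\mathfrak c)$, and let $\R^m$ be its orthogonal complement. Define $J(w+v(A))=A|_{\R^m}$ for $w\in W$ and $A\in\mathfrak c$. The orbit $M$ contains a point $u_0\in\R^m$, and it is the helicoid over $K\cdot u_0$.
\end{proof}

\begin{Remark}
The theorem of \cite{lmww} follows at once. If a helicoid is a hypersurface, then $Q$ is a round sphere, or a point of $\R^1$. This gives the standard cylinders and the hyperplane. If a spiral cone is a hypersurface, then $Q$ is a hypersurface of $\Sp^{m-1}$. For $m\geq3$, Lemma \ref{cpt}(b) gives $e^{tJ}Q=Q$, so we obtain an ordinary cone. For $m=2$ we obtain a logarithmic spiral cylinder or a half-hyperplane.
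\end{Remark}

\subsection{Legendre orbits}

\begin{Definition}
A Legendre orbit $M=G\cdot\ell$ with axes $\eta_1,\dots,\eta_s$ is \emph{reduced} if\\
(R1) $\g$ contains no nonzero decomposable element $u\wedge v$;\\
(R2) $\g$ contains every $X\in\g_M$ that preserves all the lines $\R\eta_j$.
\end{Definition}

Theorem \ref{th2} rests on the following result, which is proved in Sections 5 and 6.

\begin{Theorem}\label{key}
Let $M=G\cdot\ell$ be a reduced Legendre orbit of dimension $n\geq2$. After a Lie sphere transformation, one of the following holds:\\
(a) $n=2$, and a $2$-dimensional subgroup of $G$ has an open orbit in $M$;\\
(b) $M$ is open in the lift of an isometric homogeneous hypersurface of $\Sp^{n+1}$, and the axes lie in $\R^2_2$;\\
(c) there are no axes, and $M$ is open in a Stiefel orbit or a trigonometric cylinder.
\end{Theorem}

\begin{Proposition}\label{red}
Let $M=G\cdot\ell$ be a Legendre orbit with $\g=\g_M$ that is neither umbilic nor open in a cyclide. Then $M$ is a rotation of a reduced orbit through $\ell$. Moreover, every decomposable element of $\g$ lies in one of the $\wedge^2U_j$.
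\end{Proposition}

\begin{proof}
Let $C_1,\dots,C_g\subset\ell$ be the curvature spheres, and put $U_j=(G\cdot C_j)^\perp$. This subspace is $G$-invariant. The algebra $\wedge^2U_j$ annihilates a line in each plane of $M$, so $\wedge^2U_j\subset\g$.

Conversely, let $0\neq X=u\wedge v\in\g$ and $h\in G$. Since $\mu_X(h\ell)=0$, some line $C\subset h\ell$ is orthogonal to $u$ and $v$. If $X$ does not preserve $h\ell$, it gives a nonzero tangent vector that annihilates $C$. Then $C=hC_j$ for some $j$. If $X$ preserves $h\ell$, then $h\ell$ is orthogonal to $\spn(u,v)$ or meets it. By Lemma \ref{full} this cannot happen on an open set. So for some $j$ we have $u,v\perp hC_j$ for an open set of $h$. By analyticity, $u,v\in U_j$.

Keep only the spaces $U_1,\dots,U_s$ of dimension at least two. For $i\neq j$, Lemma \ref{full} gives $U_i\cap U_j=0$. The algebra $\wedge^2U_i$ maps $U_j$ into $U_i\cap U_j$, and therefore $U_i\perp U_j$.

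We claim that $U_j\cap\ell=0$. If $C_j\subset U_j$, then $\spn(G\cdot C_j)=U_j^\perp$ lies in $U_j$. So it is totally null and meets every plane of $M$, which makes $M$ umbilic. If another line of $\ell$ lies in $U_j$, then every plane of $M$ is spanned by a null vector of $U_j$ and one of $U_j^\perp$. Lemma \ref{full} gives $V=U_j\oplus U_j^\perp$, and $M$ is umbilic or open in a cyclide. This proves the claim.

Thus $F_j=U_j\cap\ell^\perp$ is positive definite. It is a hyperplane of $U_j$, because $U_j$ is orthogonal to $C_j$ but not to $\ell$. Let $\eta_j$ span $U_j\cap F_j^\perp$, and put $\Sigma=(\bigoplus F_j)^\perp$. Then $\Sigma$ contains $\ell$ and all the $\eta_j$.

Each $X\in\g$ preserves $U_j$, so it agrees on $F_j$ with an element of $\wedge^2U_j$. Hence
\[\g=\g_0+\sum\wedge^2U_j,\qquad\g_0=\g\cap\so(\Sigma).\]
The algebra $\g_0$ preserves $U_j\cap\Sigma=\R\eta_j$. Counting dimensions shows that $M_0=G_0\cdot\ell$ is Legendre in $\mathcal Z(\Sigma)$, and $M$ is its rotation.

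Condition (R1) holds for $\g_0$ because $\dim(U_j\cap\Sigma)=1$. For (R2), let $\g_0'$ be the algebra of elements of $\g_{M_0}$ that preserve the lines $\R\eta_j$. Then $\g_0'+\sum\wedge^2U_j$ is a Lie algebra containing $\g$ on which $\mu(\ell)$ vanishes. So it lies in $\g_M$, and $\g_0'=\g_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The examples are Legendre orbits by Propositions \ref{p-rot} and \ref{p-trig}. Conversely, we may enlarge a given orbit $M$ so that $\g=\g_M$. Umbilic orbits and cyclides are of type (2), with $s=0$. Any other $M$ is a rotation of a reduced orbit $M_0$, of some dimension $m$. If $m\leq1$, an $m$-dimensional subgroup of $G_0$ has an open orbit in $M_0$, so $M$ is of type (1). If $m\geq2$, the three alternatives of Theorem \ref{key} give type (1), type (2), and types (3) and (4), respectively.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
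By Lemma \ref{full}, $\chi$ is not orthogonal to $\ell$. Let $\tilde M$ be the rotation of $M$ with axis $\chi$ and $F=\R f$. It has at least three curvature spheres, so Proposition \ref{red} applies to the orbit of $\g_{\tilde M}$. We may assume $\chi,f\in U_1$, and then $f\in F_1$. Since there is an axis, alternative (c) of Theorem \ref{key} is excluded. So $\tilde M$ is of type (1) or (2) near $\ell$.

The planes of $\tilde M$ near $\ell$ that are orthogonal to $f$ lie in the hypersurface $\la a,f\ra=0$, where $a$ is a local section with $\la a,\chi\ra\neq0$. Both $M$ and the rotation obtained by replacing $F_1$ with $F_1\cap f^\perp$ are locally open in this hypersurface. So they agree near $\ell$. Finally $\chi\in\R\eta_1\oplus(F_1\cap f^\perp)$.
\end{proof}

\section{The orbit geometry and the first three cases}

From now on $M=G\cdot\ell$ is reduced and $n\geq2$. The \emph{Jordan components} of an element of $\so(V)$ are its commuting elliptic, hyperbolic and nilpotent parts.

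\begin{Lemma}\label{basic}
(i) $M$ is not umbilic.\\
(ii) If $Z$ is a Jordan component of an element of $\g$ and $\mu_Z(\ell)=0$, then $Z\in\g$.\\
(iii) Let $U$ be a nondegenerate invariant subspace with $\dim U\geq2$. Suppose that $U$ is positive definite or contains no invariant line. Then the orthogonal projection of $\ell$ to $U$ is injective.
\end{Lemma}

\begin{proof}
(i) Suppose that the planes of $M$ have a common line $C$. Let $B$ be the span of $C$ and the axes. By (R2), $\wedge^2B^\perp\subset\g$. So (R1) gives $\dim B\geq n+3\geq5$.

The span $B_0$ of the non-null axes is fixed pointwise. Lemma \ref{full} gives $B_0\cap\ell^\perp\subset C$, so $\dim(B_0+C)\leq3$. The null axes span a totally null space $P$. It follows that $n=2$, that $\dim P=2$, and that $B_0\subset P^\perp$ is a positive definite plane.

Thus $\g\subset\so(B_0^\perp)=\so(2,2)$ preserves two lines $\R p_1,\R p_2$ of $P$. It therefore lies in the span of $p_1\wedge q_1$, $p_2\wedge q_2$ and $p_1\wedge p_2$. Since $\dim\g\geq2$, it meets $p_1\wedge\spn(q_1,p_2)$ nontrivially. This contradicts (R1).

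(ii) If $Z$ is a component of $X$, then $Z$ is a polynomial in $X$, and $\mathrm{ad}\,Z$ is a polynomial in $\mathrm{ad}\,X$. So $Z$ preserves the lines $\R\eta_j$, and $\g+\R Z$ is a Lie algebra on which $\mu(\ell)$ vanishes. Hence $Z\in\g_M$, and (R2) applies.

(iii) Suppose that the projection has rank at most one. Then $\so(U)\subset\g_M$. If $U$ contains no invariant line, the axes are orthogonal to $U$. So $\so(U)\subset\g$, which contradicts (R1). Now let $U$ be positive definite. By (i) no nonzero fixed vector is orthogonal to $\ell$, so the fixed vectors in $U$ span at most a line. Their orthogonal complement in $U$ is nonzero and contains no invariant line, and the previous argument applies to it.
\end{proof}

We distinguish four cases, and in each we assume that the earlier ones do not hold. In Case 1, $G$ preserves a negative definite plane. In Case 2, it preserves no nonzero totally null subspace. In Case 3, it preserves a null line but no null plane. In Case 4, it preserves a null plane.

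\subsection{Case 1: $G$ preserves a negative definite plane}

Write $V=\C\oplus E$, where $\C=\R^2_2$ and $\dim E=n+2$. Let $\ell=\spn(1+x,i+\nu)$ and $\fk=\g\cap\so(E)$.

Suppose $\g=\fk$. After a rotation of $\C$, the vector $1+x$ lies in no curvature sphere. Then $K\cdot x$ is a hypersurface of $\Sp^{n+1}$ with lift $M$. It is not a round sphere, so $K$ fixes no nonzero vector of $E$. The axes therefore lie in $\R^2_2$, and (b) holds.

Otherwise $\g=\fk\oplus\R(i+X)$, where $X\in\so(E)$ commutes with $\fk$. The Legendre condition reads
\begin{equation}\label{c1}
\la\fk x,\nu\ra=0,\qquad\la Xx,\nu\ra=1 .
\end{equation}
By Lemma \ref{cpt}(b), all $K$-orbits in $E$ have dimension at most $n-1$. If $n=2$, this forces $\fk$, and hence $\g$, to be abelian. A complement of the isotropy algebra then gives (a).

Let $n\geq3$, and let $\bar G\subset\mathrm{SO}(E)$ have Lie algebra $\bar\g=\fk+\R X$. We have $\dim\fk(x+i\nu)\geq n-1$, so (\ref{c1}) gives $\dim\bar\g(x+i\nu)\geq n$. By Lemma \ref{cpt}(c), $\bar G$ has an orbit in $E$ of dimension at least $n$. If $\bar G$ fixed a vector $f\neq0$, then Lemma \ref{cpt}(a), applied in $f^\perp$, would give an $n$-dimensional $K$-orbit. So $G$ has no invariant line, and there are no axes.

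The closure of $\bar G$ has the same derived algebra as $\bar G$. Its orbit through $x\wedge\nu\in Q_n$ is therefore isotropic. This orbit contains the image of $M$, so it is Lagrangian. We go through the three possibilities in Theorem \ref{mo}.

In the first, uniqueness of horizontal lifts gives (b). In the second, isotropy gives $\so(n)\subset\g_M=\g$, which contradicts (R1). In the third, isotropy and Lemma \ref{nf} allow us to rotate both summands so that $x=u$ and $\nu=iv$, with $u,v\in\Sp^p$. Since the orbit has dimension $2p$, we have $u\neq\pm v$. The Stiefel orbit with $c=\la u,v\ra$ is then a horizontal lift through $\ell$ of the same Lagrangian orbit. So (c) holds.

\subsection{Case 2: $G$ preserves no totally null subspace}

Now $V$ is an orthogonal sum of irreducible subspaces, and $\g$ is reductive. Write $V=V_0\oplus E$, where $E$ is the sum of the positive definite summands, and put $e=\dim E$. Let $\fs$ be the sum of the noncompact simple ideals of $\g$. It acts trivially on $E$.

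Suppose that $V_0=V_1\oplus V_2$ with summands of index one. Each has dimension one or at least three, and they are not both lines. By Theorem \ref{irr}(i) and (R1), $\fs$ is the graph of an isomorphism $\so(V_1)\to\so(V_2)$. Such an isomorphism is induced by an isometry. If instead $V_0$ is irreducible, Theorem \ref{irr}(ii) applies, and (R1) excludes $\fs=\so(V_0)$. So there are three possibilities for $\fs$.

In each of them, let $\ell'$ be the projection of $\ell$ to $V_0$. It is a negative semidefinite plane, and $\fs\ell'\perp\ell'$.

\medskip\noindent\textbf{Subcase 1: $\fs=\mathfrak{su}(p,1)$.}
For timelike $a$ we have $\fs a=a^\perp$. So $\ell'$ contains no timelike vector, and $\ell\subset V_0$. Since $M$ is not umbilic, $E=0$. Thus $n=2p-2$ and $p\geq2$. But then $\fs a=a^\perp$ also holds for null $a\neq0$, a contradiction.

\medskip\noindent\textbf{Subcase 2: $\fs=\mathfrak{sl}_2$ acts on binary quartics.}
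In suitable coordinates $\la a,a\ra=a_0a_4-4a_1a_3+3a_2^2$, and $\fs$ contains the operators
\[Na=(0,a_0,2a_1,3a_2,4a_3),\qquad N'a=(4a_1,3a_2,2a_3,a_4,0).\]
Suppose that $\ell'$ is negative definite. It contains $a\neq0$ with $a_0=0$, and then $a_1a_3>0$. Applying $\exp tN$, we may assume $a_2=0$ as well. The vector
\[a_3Na-a_1N'a=(-4a_1^2,0,0,-a_1a_4,4a_3^2)\]
is timelike and orthogonal to $\ell'$, which is impossible.

So $\ell'$ contains a nonzero null vector, and the projection of $\ell$ to $E$ is not injective. Lemma \ref{basic}(iii) gives $e\leq1$. Since $n=e+1$, we get $n=2$ and $\g=\mathfrak{sl}_2$. A Borel subalgebra that does not contain the isotropy algebra gives (a).

\medskip\noindent\textbf{Subcase 3: $\fs=\so(p,1)$ and $V_0=\C\otimes\R^{p+1}_1$, with $p\geq2$.}
Here $\g=\fs\oplus\g'$ with $\g'\subset\R i\oplus\so(E)$, and $n=2p+e-2$. By Lemma \ref{nf} we may assume
\[\ell=\spn(u+x,\ iv+\nu),\]
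where $u,v\in\R^{p+1}_1$ are nonzero causal vectors and $x,\nu\in E$ are orthogonal. By Lemma \ref{basic}(iii), $\R^{p+1}_1$ is not invariant. Hence $\g'=\fk\oplus\R(i+X)$, where $\fk\subset\so(E)$ commutes with $X$, and
\[\la\fk x,\nu\ra=0,\qquad\la Xx,\nu\ra=-\la u,v\ra .\]

If $\la u,v\ra=0$, then $u$ and $v$ are proportional null vectors. So $\ell=\C u$ and $E=0$. The orbit then has dimension $p-1<n$, which is false.

Thus $\la Xx,\nu\ra\neq0$, and we may normalize so that $|x|=|\nu|=1$ and $u,v\in\mathbb H^p$. The $\fs$-orbit of $\ell$ has dimension at most $2p-1$, so $\dim\fk(x+i\nu)\geq e-2$. Lemma \ref{cpt}(c),(b) now forces $e=2$, and then $\fk=0$. Identify $E$ with $\C$ so that $x=1$ and $\nu=i$. Then $X=ic$ with $c=-\la u,v\ra$. Since $\dim M=2p$, we have $u\neq v$, that is, $c>1$. So $M$ is a Stiefel orbit. There is no invariant line, and (c) holds.

\subsection{Case 3: $G$ preserves a null line but no null plane}

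The stabilizer of a null line $\R\eta$ acts by similarities on the Minkowski space $\R^{n+2}_1=\spn(\eta,\eta^*)^\perp$, where $\eta^*$ is null and $\la\eta,\eta^*\ra=1$. Translations correspond to the elements $\eta\wedge v$, and dilations to the multiples of $\eta\wedge\eta^*$. By (R1), $\g$ contains no translations.

The image of $\g$ in $\so(n+1,1)$ preserves no null line, so Lemma \ref{lor} applies to it. If $p\geq2$, a subalgebra $\so(p,1)$ of $\g$ has a fixed point in $\R^{n+2}_1$, by Whitehead's lemma. It then contains decomposable elements. Hence $p=0$, and the linear parts lie in $\R I\oplus\so(E)$ with $E=\R^{n+1}$.

Apply Lemma \ref{sim}, using the Euclidean metric of $\R\oplus E$. Every element of $\g$ becomes $X+Z$, where $X\in\so(E)$ and $Z$ is a dilation or a translation that commutes with $\g$. Thus $Z$ is a decomposable Jordan component. By Lemma \ref{basic}(ii) and (R1), $\mu_Z(\ell)\neq0$ whenever $Z\neq0$. So the elements $Z$ span at most a line. They do not all vanish, since we are not in Case 1.

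Therefore $\g=\fk\oplus\R(X+Z)$, where $Z\neq0$ and $\fk\subset\so(E)$ commutes with $X$. Let $x,y$ be the $E$-components of a basis of $\ell$. Then $\la\fk x,y\ra=0$ and $\dim\fk(x+iy)\geq n-1=\dim E-2$. Lemma \ref{cpt}(c),(b) gives $\mu_X(\ell)=\la Xx,y\ra=0$. Hence $\mu_Z(\ell)=0$, a contradiction. So Case 3 does not occur.

\section{Proof of Theorem \ref{key}: an invariant null plane}

Let $G$ preserve the null plane $P$. By Lemmas \ref{full}(ii) and \ref{basic}(i), $M$ lies in the chart (\ref{chart}). Since $p_1\wedge p_2\notin\g$, we may regard $\g$ as an algebra of affine fields (\ref{aff}) with a Lagrangian orbit $L=G\cdot z$. Changes of origin in $E^\C$ and changes of basis in $P$ are Lie sphere transformations, and we use them freely.

Let $W$ be the space of translations in $\g$. It is tangent to $L$, hence isotropic. Let $\fl\subset\mathfrak{gl}_2\oplus\so(E)$ be the algebra of linear parts, let $\fa$ be its image in $\mathfrak{gl}_2$, and let $\fk=\fl\cap\so(E)$. Every lift to $\mathfrak p$ of a rank one translation, or of a rank one matrix in $\mathfrak{gl}_2$, is decomposable. Hence
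\begin{equation}\label{nr}
\text{$\g$ contains no rank one translation and no rank one $A\in\mathfrak{gl}_2$.}
\end{equation}
For $A\in\mathfrak{gl}_2$, commuting $X,B\in\so(E)$ and $z=x+iy$, a direct computation gives
\begin{equation}\label{tr}
\omega((A+X)z,Bz)=-(\operatorname{tr}A)\la Bx,y\ra .
\end{equation}
We also have $\omega(Az,Bz)=0$ for any commuting skew-Hermitian operators $A,B$.

\begin{Lemma}\label{split}
Let $\{A+v(A):A\in\mathfrak h\}$ be an algebra as in Lemma \ref{sim}, with all $A$ skew-Hermitian. If its orbit through $z$ is isotropic, then $\mathfrak hz+v(\mathfrak h)$ is isotropic.
\end{Lemma}

\begin{proof}
Since $\mathfrak h$ annihilates $v(\mathfrak h)$, we have $\omega(Az,v(B))=0$. So $\omega(Az,Bz)+\omega(v(A),v(B))=0$. The first term vanishes for central $A$, and the second for $A\in[\mathfrak h,\mathfrak h]$. Hence both vanish identically.
\end{proof}

A subalgebra of $\mathfrak{gl}_2$ either contains $\mathfrak{sl}_2$, or is conjugate to a triangular algebra, or is conjugate into $\C$.

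\begin{Proposition}\label{real}
If $\fa$ is not conjugate into $\C$, then alternative (a) holds.
\end{Proposition}

\begin{proof}
If $\fa\supset\mathfrak{sl}_2$, then $\g$ has a subalgebra $\mathfrak{sl}_2$. It maps trivially to $\so(E)$ and has a fixed point, which contradicts (\ref{nr}). So we may assume that $\fa$ is lower triangular and contains a non-scalar matrix $A$.

If $A+X\in\fl$, then $X$ is its elliptic component, so $A$ preserves $W$. Let $\lambda$ be an eigenvalue of $A$. The nonzero vectors in the kernel and in the image of $A-\lambda$ have rank one. Thus (\ref{nr}) gives $W=0$, and $\g\cong\fl$.

\medskip\noindent\textbf{Subcase 1: $\fa$ is not abelian.}
Let $N(x,y)=(0,x)$. Then $N\in\fa$, and $[A,N]=N$ for some $A+X\in\fl$. Since $\mathrm{ad}\,X$ has imaginary eigenvalues, it follows that $N\in\fl$. After a translation in $x$, $\g$ contains the field $\xi:\ \dot x=v,\ \dot y=x$, where $v\neq0$ by (\ref{nr}).

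We have $\g=\R\xi\oplus\g_1$, where $\g_1$ is the subalgebra of fields of the form
\[\dot x=(\alpha+X)x+v',\qquad\dot y=(\beta+X)y+w'.\]
The commutator of such an element with $\xi$ has linear part $(\beta-\alpha)N$ and translation part $((\alpha+X)v,-v')$. Since $W=0$, it equals $(\beta-\alpha)\xi$. Hence $v'=0$, $Xv=0$ and $\beta=2\alpha$.

The algebra $\g_1$ has a central element with $\alpha=1$, and this element has a unique zero. A translation in $y$ moves that zero to the origin and does not change $\xi$. Then, with $E'=v^\perp$,
\[\g=\R\xi\oplus\R(\mathrm{diag}(1,2)+X)\oplus\fk,\qquad\fk+\R X\subset\so(E').\]
If $n=2$, then $\dim\g=2$, and (a) holds. If $n\geq3$, then $\dim\fk z\geq\dim E'-1$, so $K$ is transitive on the unit sphere of $E'$. By (\ref{tr}), $\la\fk x,y\ra=0$. So the $E'$-components of $x$ and $y$ are dependent. The subspace $E'\subset V$ is $G$-invariant, and this contradicts Lemma \ref{basic}(iii).

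\medskip\noindent\textbf{Subcase 2: $\fa$ is abelian.}
If $n=2$, then $\g$ is abelian, and (a) holds. Let $n\geq3$.

Suppose that $\dim\fa=2$. Then $\fa$ contains $I$ and a matrix $A$ of rank one. There are central elements of $\g$ with linear parts $I+X'$ and $A+X$. Taking the unique zero of the first as the origin makes $\g$ linear. We have $\dim\fk z\geq n-2$, and (\ref{tr}) gives $\la\fk x,y\ra=0$. By Lemma \ref{cpt}(c),(b), $\mu_X(\ell)=\la Xx,y\ra=0$. Now $X$ is the elliptic component of the lift of $A+X$, so $X\in\g$ by Lemma \ref{basic}(ii). Then $A\in\g$, which contradicts (\ref{nr}).

Suppose that $\dim\fa=1$. Let $E_0$ be the fixed space of $K$ in $E$, and let $E_1=E_0^\perp$. By Lemma \ref{sim}, the kernel of $\g\to\fa$ is $\{B+v(B):B\in\fk\}$, with $v(B)\in E_0^\C$. Its orbit through $z$ has dimension at least $n-1$. By Lemma \ref{split}, both $v(\fk)$ and $\fk z$ are isotropic. Hence $\dim\fk z\geq\dim E_1-1$. Also $\dim\fk\geq2$, so $\dim E_1\geq3$. By Lemma \ref{cpt}(c), the $E_1$-components of $x$ and $y$ are dependent. The subspace $E_1\subset V$ is spanned by the images of the elliptic components of the elements of an ideal, so it is $G$-invariant. This again contradicts Lemma \ref{basic}(iii).
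\end{proof}

From now on $\fa\subset\C$, so that $G$ acts by similarities. Since $W$ is isotropic, there is an $\fl$-invariant orthogonal decomposition
\[E^\C=W\oplus iW\oplus S,\qquad d=\dim_\C S=n-\dim W .\]
By (\ref{lag}) and (\ref{nr}), $d\geq1$.

\begin{Lemma}\label{lin}
After a change of origin, $\g=\fl\oplus W$ and $L=W+L'$, where $L'$ is a Lagrangian orbit of $\fl$ in $S$.
\end{Lemma}

\begin{proof}
Take the form given by Lemma \ref{sim}. The tangent spaces of $L$ contain $W$, so they are orthogonal to $iW$. Thus the $iW$-component $z_1$ is constant on $L$, and $Az_1+v(A)$ has no $iW$-component. The image of $\fl$ is orthogonal to the common kernel of $\fl$. Hence $Az_1=0$ and $v(A)\in S$. Translating by $-z_1$ leaves $\g$ unchanged and gives $L=W+L'$ with $L'\subset S$. Choose the base point $\ell$ over a point $\zeta\in L'$.

Suppose that $0\neq u\in v(\fl)$. Then $\fl$ consists of skew-Hermitian operators. By Lemma \ref{split}, $\fl\zeta+v(\fl)$ is isotropic, so it equals $T_\zeta L'$. Hence some $A\in\fl$ has $A\zeta=0$ and $v(A)=u$. As an element of $\mathfrak{sl}_2\oplus\so(E)$, this $A$ preserves $\ell$, so $\mu_A(\ell)=0$. It is also the elliptic component of the lift of $A+u$. By Lemma \ref{basic}(ii), $A\in\g$. So $u\in W\cap S=0$, a contradiction.
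\end{proof}

If $n=2$, then $\fl$ is abelian. The sum of $W$ and a complement in $\fl$ of the stabilizer of $\zeta$ gives (a). So we assume $n\geq3$.

The space $S$ has a natural real form. Put $F=E\cap(W\oplus S)$. This is the orthogonal complement of $\mathrm{Im}\,W$ in $E$. By (\ref{nr}) it has dimension $d$, and its orthogonal projection to $S$ is injective. On $W\oplus S$ this projection preserves $\omega$, so the image of $F$ is Lagrangian in $S$. We identify $S$ unitarily with $\C^d$ so that this image is $\R^d$. We write $f(r)\in F$ for the vector that projects to $r\in\R^d$.

Every element of $\so(E)$ that preserves $W$ acts on $S$ through $\so(d)$. From now on $\zeta=x+iy$ with $x,y\in\R^d$. Lemma \ref{cpt}(c) gives $\dim\fk\zeta\leq d-1$, so $\fa\neq0$.

\begin{Lemma}\label{ax}
If $W=0$, then $x\wedge y\neq0$. If $W\neq0$, then every axis lies in $P\oplus(E\cap S)$.
\end{Lemma}

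\begin{proof}
If $W=0$, then $\R^d=E$ is a $G$-invariant subspace of $V$, and Lemma \ref{basic}(iii) applies. Let $0\neq w_1+iw_2\in W$. Its lift $p_1\wedge w_1+p_2\wedge w_2+c\,p_1\wedge p_2$ is nilpotent, so it annihilates the axes. The vectors $w_1,w_2$ are independent. So the kernel of the lift is $P\oplus(E\cap\{w_1,w_2\}^\perp)$, and the claim follows.
\end{proof}

\begin{Lemma}\label{notR}
The algebra $\fa$ is not $\R$.
\end{Lemma}

\begin{proof}
Suppose that $\fa=\R$. Then $\dim\fk\zeta=d-1$, so $K$ is transitive on $\Sp^{d-1}$ or $d=1$. By (\ref{tr}), applied in $\C^d$, we have $\la\fk x,y\ra=0$. Hence $x\wedge y=0$, and $W\neq0$ by Lemma \ref{ax}. Moreover $L$ is open in a Lagrangian subspace $T=W\oplus e^{it}\R^d$.

The $E$-component $u$ of an axis lies in $E\cap S\subset\R^d$ and is fixed by $K$. If $u\neq0$, then $d=1$ and $S=\C u$. In that case $W$ is Lagrangian in $(u^\perp)^\C$, which contradicts (\ref{nr}). So all axes lie in $P$. Now Lemma \ref{lift} and (R2) give $T\subset W$, which is false.
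\end{proof}

Thus $\fl$ has a central element $c+i+X$ with $c\in\R$ and $X\in\so(E)$. If $\dim\fa=2$, we choose $c=0$. The operator $Y=i+X$ preserves $W$ and $S$. Write
\[Y|_S=iD+X_1,\]
where $D$ is real symmetric and $X_1$ is real skew. Both commute with $\fk$. For $r,r'\in\R^d$, the vectors $f(r)$ and $e^{tY}f(r')$ lie in $W\oplus S$. Evaluating $\omega$ on them, and on their projections to $S$, gives
\begin{equation}\label{ker}
\sin t\,\la f(r),e^{tX}f(r')\ra=\la r,\mathrm{Im}(e^{tY}|_S)\,r'\ra .
\end{equation}
Differentiating at $t=0$ shows that $D$ is positive definite. We shall recover $E$ and $W$ from the kernel (\ref{ker}), much as one does in the extension theory of symmetric operators.

\begin{Lemma}\label{scal}
We have $D=kI$ for a positive integer $k$. If $d\neq2$, then $\dim\fa=1$.
\end{Lemma}

\begin{proof}
If $\dim\fa=1$, then $\dim\fk\zeta=d-1$. So $K$ is transitive on $\Sp^{d-1}$ or $d=1$, and $D$ is scalar.

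Let $\dim\fa=2$. Then $\fl$ has a central element $1+X'$. Pairing $(1+X')\zeta$ with $\fk\zeta$ and with $Y\zeta$ gives $\la\fk x,y\ra=0$ and
\[0=\omega(\zeta,Y\zeta)=\la Dx,x\ra+\la Dy,y\ra-2\la X_1x,y\ra .\]
Hence $\la X_1x,y\ra\neq0$. Since $\dim\fk\zeta\geq d-2$, Lemma \ref{cpt}(c),(b) forces $d=2$. Then $\fk$ acts trivially on $S$, and so $Y\zeta\neq0$. The Hermitian form of $-iY|_S$ vanishes at $\zeta$, and is therefore indefinite. Write
\[-iY|_S=\alpha P_1-\beta P_2,\qquad\alpha,\beta>0,\]
where $P_1,P_2$ are complementary Hermitian projections of rank one.

By the spectral theorem, the matrix of the form $\la f(r),e^{tX}f(r')\ra$ is a finite sum $\sum_{\lambda\in\R}e^{i\lambda t}H_\lambda$, with $H_\lambda$ Hermitian and positive semidefinite. Multiplying (\ref{ker}) by $2i$ gives
\[\sum_\lambda e^{i\lambda t}(H_{\lambda-1}-H_{\lambda+1})=e^{i\alpha t}P_1+e^{-i\beta t}P_2-e^{-i\alpha t}\bar P_1-e^{i\beta t}\bar P_2 .\]
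Add the coefficients at $\lambda=\beta,\beta+2,\beta+4,\dots$. This gives $H_{\beta-1}=\delta P_1-\bar P_2$ with $\delta\in\{0,1\}$. Positivity forces $P_1=\bar P_2$. Hence $\mathrm{Re}\,P_1=\mathrm{Re}\,P_2=\frac12I$, and $D=\mathrm{Re}(-iY|_S)$ is scalar.

In both cases $D=kI$ with $k>0$, and (\ref{ker}) becomes
\begin{equation}\label{ker2}
\sin t\,\la f(r),e^{tX}f(r')\ra=\sin kt\,\la r,e^{tX_1}r'\ra .
\end{equation}
Setting $t=\pi$ shows that $k$ is an integer.
\end{proof}

\begin{Lemma}\label{model}
There is an isometry $E\cong\mathcal T_{k-1}$ under which $W=e^{-i\phi}\mathcal T_{k-2}$ and each $\zeta'\in\C^d=S$ becomes the function $e^{i(k-1)\phi}\zeta'$. Here $\mathcal T_{-1}=0$.
\end{Lemma}

\begin{proof}
Put $\gamma_t(r)=e^{tX}f(e^{-tX_1}r)\in E$. By (\ref{ker2}),
\[\la\gamma_{t'}(r'),\gamma_t(r)\ra=\kappa_k(t-t')\la r',r\ra .\]
The functions $\kappa_k(\phi+t)r$ span $\mathcal T_{k-1}$ and have the same inner products. So $\kappa_k(\phi+t)r\mapsto\gamma_t(r)$ identifies $\mathcal T_{k-1}$ isometrically with a subspace $E'\subset E$.

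The vector $e^{it}\gamma_t(r)=e^{tY}f(e^{-tX_1}r)$ lies in $W\oplus S$, and its $S$-component is $e^{ikt}r$. By (\ref{dir}) it equals
\[e^{-i\phi}\kappa_{k-1}(\phi+t)r+e^{ikt}e^{i(k-1)\phi}r .\]
As functions of $t$, the first term has frequencies at most $k-2$, and the second has frequency $k$. So the first term lies in $W$, and the second has $S$-component $e^{ikt}r$. The second term has the same length as this component, so the two are equal. This identifies $S$, and shows that $W\supset W'=e^{-i\phi}\mathcal T_{k-2}$.

Finally, $(E')^\C=W'\oplus iW'\oplus S$. So the orthogonal complement of $W'$ in $W$ is an isotropic subspace of $(E'^\perp)^\C$. Its dimension is $n-kd=\dim E'^\perp$, so it is Lagrangian there. By (\ref{lag}) and (\ref{nr}), $E'=E$ and $W'=W$.
\end{proof}

Now we finish the proof of Theorem \ref{key}. By Lemma \ref{scal}, $\fl$ acts on $S=\C^d$ through $\C\oplus\so(d)$. If $d=2$, then $L'$ is therefore as in Example \ref{ex5}.

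If $d\neq2$, then $\dim\fa=1$ and $\dim\fk\zeta=d-1$. Lemma \ref{cpt}(c) gives $x\wedge y=0$, and
\[L'=\lambda\,\{e^{(c+ik)t}u:t\in\R,\ u\in\Sp^{d-1}\}\]
for some $\lambda\in\C^*$, with $u=1$ if $d=1$. A dilation and a transformation $\exp t(i+\partial_\phi)$ reduce $\lambda$ to $1$. So $L'$ is again as in Example \ref{ex5}.

If $k=1$, then $W=0$ and $d=n\geq3$. So $x\wedge y=0$, which contradicts Lemma \ref{ax}. Hence $k\geq2$, and $M$ is a trigonometric cylinder by Lemmas \ref{lin} and \ref{model}.

For $k\geq2$ the space $S=e^{i(k-1)\phi}\C^d$ contains no nonzero real function. By Lemma \ref{ax}, every axis lies in $P$. But $\fa\not\subset\R$, so $P$ contains no invariant line. There are therefore no axes, and (c) holds.

This proves Theorem \ref{key}, and with it Theorem \ref{th2} and Corollary \ref{cor}.

\begin{thebibliography}{99}
\bibitem{ce} T. E. Cecil, {\sl Lie Sphere Geometry}, 2nd ed., Springer, New York, 2008.
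\bibitem{di} A. J. Di Scala, {\sl Minimal homogeneous submanifolds in Euclidean spaces}, Ann. Global Anal. Geom. 21 (2002), 15--18.
\bibitem{dl} A. J. Di Scala, T. Leistner, {\sl Connected subgroups of $SO(2,n)$ acting irreducibly on $\R^{2,n}$}, Israel J. Math. 182 (2011), 103--121.
\bibitem{do} A. J. Di Scala, C. Olmos, {\sl The geometry of homogeneous submanifolds of hyperbolic space}, Math. Z. 237 (2001), 199--209.
\bibitem{hl} W. Y. Hsiang, H. B. Lawson, Jr., {\sl Minimal submanifolds of low cohomogeneity}, J. Differential Geom. 5 (1971), 1--38.
\bibitem{jl} X. Ji, T. Z. Li, {\sl A note on compact M\"obius homogeneous submanifolds in $\Sp^{n+1}$}, Bull. Korean Math. Soc. 56 (2019), 681--689.
\bibitem{li1} T. Z. Li, {\sl Homogeneous surfaces in Lie sphere geometry}, Geom. Dedicata 149 (2010), 15--43.
\bibitem{li2} T. Z. Li, {\sl Laguerre homogeneous surfaces in $\R^3$}, Sci. China Math. 55 (2012), 1197--1214.
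\bibitem{ll} T. Z. Li, R. Y. Lin, {\sl Classification of M\"obius homogeneous curves in $\R^4$}, AIMS Math. 9 (2024), 23027--23046.
\bibitem{lmww} T. Z. Li, X. Ma, C. P. Wang, P. Wang, {\sl M\"obius homogeneous hypersurfaces in $\Sp^{n+1}$}, Adv. Math. 448 (2024), 109722; arXiv:2210.04732.
\bibitem{lqw} T. Z. Li, J. Qing, C. P. Wang, {\sl M\"obius curvature, Laguerre curvature and Dupin hypersurface}, Adv. Math. 311 (2017), 249--294.
\bibitem{mo} H. Ma, Y. Ohnita, {\sl On Lagrangian submanifolds in complex hyperquadrics and isoparametric hypersurfaces in spheres}, Math. Z. 261 (2009), 749--785.
\bibitem{mpw} X. Ma, F. Pedit, P. Wang, {\sl M\"obius homogeneous Willmore $2$-spheres}, Bull. Lond. Math. Soc. 50 (2018), 509--512.
\bibitem{ol} C. Olmos, {\sl Homogeneous submanifolds of higher rank and parallel mean curvature}, J. Differential Geom. 39 (1994), 605--627.
\bibitem{pi} U. Pinkall, {\sl Dupin hypersurfaces}, Math. Ann. 270 (1985), 427--440.
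\bibitem{su} R. Sulanke, {\sl M\"obius geometry V: Homogeneous surfaces in the M\"obius space $S^3$}, Topics in Differential Geometry (Debrecen, 1984), 1141--1154.
\bibitem{wx} C. P. Wang, Z. X. Xie, {\sl Classification of M\"obius homogeneous surfaces in $S^4$}, Ann. Global Anal. Geom. 46 (2014), 241--257.
\end{thebibliography}
\end{document}
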